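\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\sc Proof. }}{{\hfill$\Box$}\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{{\hfill$\Box$}\par\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\prob}{\mathbf P}
\newcommand{\expe}{\mathbf E}
\newcommand{\leb}{\mathcal L}
\newcommand{\eps}{\epsilon}

\title{Lower Bounds for the Stable Marriage of Poisson and Lebesgue in Dimensions Three and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the critical stable allocation of $\rd$ to a Poisson process, let $X$ be the distance from a typical site to its center, and let $R^*$ be the radius of a typical territory. For $d\ge3$, Hoffman, Holroyd and Peres showed that both have infinite moment of order $d$, whereas the natural guess for the critical order is $d/2$.

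We prove that for $d=3$ the radius $R^*$ has no finite moment of order above $9/4$, and that $\expe X^{2.253}=\infty$. For $d=4$ we prove that $\expe X^{7/2}=\infty$. In every dimension, if $X$ has a tail exponent then $R^*$ has the same one, and this exponent is at most $9/4$ for $d=3$ and at most $10/3$ for $d=4$.
\end{abstract}

\section{Introduction}

We consider the model introduced by Hoffman, Holroyd and Peres \cite{hhp}, with appetite $1$. Points of $\rd$ are called {\bf sites}, $\leb$ denotes volume, $B(x,r)$ is the open Euclidean ball, and $\omega_d=\leb B(0,1)$. Fix a locally finite set $\Xi\subset\rd$ of {\bf centers}. An {\bf allocation} is a measurable map $\psi:\rd\to\Xi\cup\{\infty,\Delta\}$ for which $\psi^{-1}(\Delta)$ is null and each {\bf territory} $\psi^{-1}(\xi)$ has volume at most $1$. A center whose territory has volume $1$ is {\bf sated}, and a site mapped to $\infty$ is {\bf unclaimed}.

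\paragraph{Definition of stability.}
Suppose $\psi(x)\notin\{\xi,\Delta\}$. The site $x$ {\bf desires} $\xi$ if it is unclaimed or is nearer to $\xi$ than to $\psi(x)$. The center $\xi$ {\bf covets} $x$ if it is unsated or owns a site farther away than $x$. Following Gale and Shapley \cite{gs}, one calls $\psi$ {\bf stable} if no site desires a center that covets it.

\medskip
Throughout, $\Pi$ is a Poisson process of intensity $1$, regarded as a random set. Almost surely it has an a.e.\ unique stable allocation, in which every center is sated and a.e.\ site is claimed \cite[Theorems 3 and 4]{hhp}. This is the critical case of the model. Put $X=|\psi(0)|$. The {\bf radius} $R(\xi)$ of a sated center is the essential supremum of $|x-\xi|$ over its territory, and for an unsated center we set $R(\xi)=\infty$. Let $R^*$ be the radius of the center $0$ in $\Pi^*=\Pi\cup\{0\}$, and write $\prob^*,\expe^*$ for probability and expectation concerning $\Pi^*$. The two tails
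$$p(t)=\prob(X>t),\qquad q(t)=\prob^*(R^*>t)$$
satisfy $p\le q$ \cite[Lemma 4]{tail}.

The critical upper bound of \cite{tail} states that $\expe^*(R^*)^{1/18}<\infty$ for $d=1$, and that paper asks for the tail behavior of $X$ or $R^*$ in higher dimensions. Holroyd, Pemantle, Peres and Schramm \cite{hpps} later obtained $p(t)\le Ct^{-s(d)}$, where $s(d)\in(0,1)$, $s(1)=1/2$ and $s(3)=0.449\ldots$. In the other direction, \cite[Theorem 7]{hhp} gives $\expe X^{d/2}=\infty$ for $d\le2$, but only
$$\expe X^d=\infty\qquad\text{for }d\ge3.$$
The bound for $d\le 2$ holds for every invariant fair allocation. For $d\ge3$ there are invariant fair allocations with exponential tails (see \cite{hpps}), so a lower bound must exploit stability. Our main result improves the order $d$ in dimensions three and four.

\begin{thm}[critical lower bounds]\label{main}\
\begin{enumerate}
\item For $d=3$ we have $\expe^*(R^*)^\nu=\infty$ for every $\nu>9/4$.
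\item For $d=3$ we have $\expe X^{2.253}=\infty$.
\item For $d=4$ we have $\expe X^{7/2}=\infty$, and hence $\expe^*(R^*)^{7/2}=\infty$.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) allow for the possibility that $p$ decays very irregularly. If it does not, we can say more.

\begin{thm}[critical exponent]\label{exponent}
Suppose that $p(t)=t^{-a+o(1)}$ as $t\to\infty$, for some $a>0$. Then, in every dimension, $q(t)=t^{-a+o(1)}$. Moreover $a\le9/4$ if $d=3$, and $a\le10/3$ if $d=4$.
\end{thm}

\paragraph{Remarks.}
A ball of radius $r$ has a surplus or deficit of about $r^{d/2}$ centers, which suggests the exponent $d/2$ in all dimensions. We fall short of proving this. For $d=3$ we cover half the distance from $3$ to $3/2$, and for $d\ge5$ we do not improve the order $d$.

To pass between sites and centers we need a converse to $p\le q$. The function $p$ is continuous and positive, and tends to $0$. We measure its irregularity by
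\begin{align*}
h(s)&=\min\{t:p(t)=p(s)/2\},\\
\Lambda(t)&=\log t\cdot\sup\big\{(h(s)/s)^d: s\ge\tfrac14,\ h(s)\le t\big\}.
\end{align*}

\begin{thm}[center to site comparison]\label{compare}
For every $d$ there is a $C$ such that, for all large $t$,
\begin{enumerate}
\item $q(t)\le C\Lambda(t)\,p(t)$;
\item $q(t)\le Cp(t)^{1/3}$.
\end{enumerate}
\end{thm}

Only (i) is used later. Part (ii), with the bound of \cite{hpps}, gives $\expe^*(R^*)^\nu<\infty$ for $\nu<s(d)/3$. This extends the upper bound of \cite{tail} to all dimensions, and replaces $1/18$ by any $\nu<1/6$ when $d=1$.

The idea behind Theorem \ref{main} is as follows. Adding about $L^{d/2}$ centers to $B(0,L)$ changes the law of $\Pi$ only mildly. If the tail is light, the extra appetite must therefore leave the ball, along chains in which each center takes sites from the next. Distances increase along such a chain. To travel distance $L$ by steps of length about $t\ll L$, the chain must use sites that are almost equidistant from two centers of large radius. We bound the volume of these sites by the Harris--FKG inequality. To state the outcome, let
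$$N_t=\#\{\xi\in\Pi\cap B(0,t):R(\xi)>t\},$$
$$\Phi(t,L)=tL^{d/2-1}\min\Big\{p(t)\,\expe\min\big(1,N_t^2t/L\big),\ (t/L)^2\,\expe N_t^2\Big\}.$$

\begin{thm}[near-tie inequality]\label{ties}
Let $d\in\{3,4\}$, and suppose that $p(t)=O(t^{-a})$ for some $a>d/2$. Then one can choose $t=t(L)\in[L^{1/30},L]$ so that
$$\Phi(t,L)\ge L^{-o(1)}\qquad\text{as }L\to\infty.$$
\end{thm}

Several ingredients have precedents. Local modification of the Poisson process underlies the lower bounds of order $d$ in \cite{hhp,hpps}, and flows along chains of monotone distances appear in \cite[Section 3]{hhp}. Following an added particle is a standard device for annihilating systems; see \cite{crs}. Weighing a perturbation of central limit size against a boundary term is the strategy of Aizenman and Wehr \cite{aw}.

We use two facts about Poisson processes on general spaces. The Harris--FKG inequality \cite[Theorem 20.4]{lp} says that $\expe(FG)\ge\expe F\,\expe G$ when $F,G$ are square-integrable and {\bf increasing}, meaning that they do not decrease when points are added. The Mecke formula \cite[Theorem 4.1]{lp} says that $\expe\sum_{\xi\in\Pi}f(\xi,\Pi)=\int\expe f(z,\Pi\cup\{z\})\,dz$ for $f\ge0$. Constants $c,C\in(0,\infty)$ may change from line to line.

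\section{Monotonicity and Conservation}

For any $\Xi$, let $\psi$ be the stable allocation given by the site-optimal Gale--Shapley algorithm \cite[Section 2]{hhp}. It is a measurable, translation-equivariant function of $\Xi$. For every site $x$ define
$$T(x)=\min\{|x-\xi|:\xi\in\Xi,\ |x-\xi|<R(\xi)\},$$
with $\min\emptyset=\infty$. A center with $|x-\xi|<R(\xi)$ owns or covets $x$, and a.e.\ claimed site satisfies $|x-\psi(x)|<R(\psi(x))$. So stability gives $T(x)=|x-\psi(x)|$ for a.e.\ $x$. In particular, for $\Xi=\Pi$ each $T(x)$ has the law of $X$.

The {\bf hunger} of $\xi$ at time $t$ is
$$u_t(\xi)=1-\leb\big(\psi^{-1}(\xi)\cap B(\xi,t)\big).$$
We call $\xi$ {\bf $t$-hungry} if $u_t(\xi)>0$, or equivalently $R(\xi)>t$. The mass-transport identity \cite[Lemma 16]{hhp} reads
\begin{equation}\label{mt}
\expe^*u_t(0)=p(t).
\end{equation}
Thus the expected total hunger at time $t$ in a set $A$ is $p(t)\leb A$.

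In the next two lemmas $\Xi\subseteq\Xi'$, and primes refer to $\Xi'$. The first is essentially contained in \cite{hhp}.

\begin{lemma}[monotonicity]\label{mono}
For $\xi\in\Xi$ we have, up to a null set,
\begin{equation}\label{shrink}
\psi'^{-1}(\xi)\cap B(\xi,R(\xi))\subseteq\psi^{-1}(\xi).
\end{equation}
Also $u'_t(\xi)\ge u_t(\xi)$ for all $t$, $R'(\xi)\ge R(\xi)$, and $T'\le T$ everywhere.
\end{lemma}

\begin{pf}
By \cite[Lemma 18]{hhp}, a.e.\ site $x$ is never rejected by $\psi(x)$ in the algorithm for $\Xi'$. Sites apply to centers in order of distance, so $T'\le T$ a.e. For a.e.\ $x$ in the left side of (\ref{shrink}) we get $T(x)\le|x-\xi|=T'(x)\le T(x)$, and hence $\psi(x)=\xi$. This gives $u'_t\ge u_t$ for $t<R(\xi)$, while $u_t(\xi)=0$ for all other $t$. Therefore $R'\ge R$, and so $T'\le T$ at every site.
\end{pf}

Say that a site {\bf moves} if it is claimed under $\psi$ and $\psi'(x)\ne\psi(x)$.

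\begin{lemma}[conservation]\label{conserve}
Suppose that $\#(\Xi'\setminus\Xi)=m<\infty$, and that both sets have a.e.\ unique stable allocations. Then for every $s\geq 0$,
$$\leb\{x: x\text{ moves and }T'(x)\le s<R(\psi(x))\}\le m.$$
\end{lemma}

\begin{pf}
If $s<R(\xi)$, then by (\ref{shrink}) the moving sites with $\psi(x)=\xi$ and $T(x)\le s$ have volume $u_s'(\xi)-u_s(\xi)$. So it suffices to show that
\begin{equation}\label{cons}
\sum_{\xi\in\Xi}\big(u'_s(\xi)-u_s(\xi)\big)+\leb\{T'\le s<T\}\le m.
\end{equation}
For finite $\Xi$ this follows by subtracting the identity $\sum_\xi u_s(\xi)+\leb\{T\le s\}=\#\Xi$ from its counterpart for $\Xi'$.

In general, let $\psi_n$ be the allocation for $\Xi\cap B(0,n)$. By Lemma \ref{mono} and local finiteness, for a.e.\ $x$ the sequence $\psi_n(x)$ is eventually constant, with value $\psi_\infty(x)$ say. Hungers converge by bounded convergence, so $\psi_\infty$ is an allocation. Give it the value $\Delta$ on the exceptional null sets, and on the null set of claimed sites with $|x-\psi_\infty(x)|\ge R_\infty(\psi_\infty(x))$.

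If $\xi$ covets $x$ under $\psi_\infty$, then $\xi$ is $|x-\xi|$-hungry under $\psi_\infty$, and hence under $\psi_n$ for large $n$. Then $|x-\psi_n(x)|\le|x-\xi|$, so $x$ does not desire $\xi$. Thus $\psi_\infty$ is stable, and $\psi_\infty=\psi$ a.e. The same applies to $\Xi'$, and Fatou's lemma yields (\ref{cons}).
\end{pf}

\section{Center to Site Comparison}

We deduce Theorem \ref{compare}(i) from a weighted version, which will also give second moments. For large $t$, let $\sigma=\sigma(t)\in(1,t)$ be the least number with $p(\sigma)=2p(t)$. Note that $h(s)\le t$ whenever $s\le\sigma$.

\begin{prop}[weighted comparison]\label{weighted}
For large $t$ and any increasing square-integrable function $F\ge0$ of $\Pi^*$,
$$\expe^*[F;R^*>\sigma]\le C\Lambda(t)\,\expe^*[F\,u_\sigma(0)],$$
where $C$ depends only on $d$.
\end{prop}

\begin{pfof}{Theorem \ref{compare}}
For (i), take $F=1$ and use (\ref{mt}) together with $q(t)\le q(\sigma)$.

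For (ii), let $0<b\le1\le t$, and let $E$ be the event that $R^*>t$ and $\Pi\cap B(0,b)=\emptyset$. Every radius is at least $1/2$, so on $E$ the center $0$ owns a.e.\ site of $B(0,b/2)$. Add a center $\zeta$ with $b/8<|\zeta|<b/4$. Then $0$ loses $B(\zeta,b/16)$, and by (\ref{shrink}) it gains nothing in $B(0,t)$. So now $u_t(0)\ge cb^d$. Integrating over $\zeta$ gives
$$p(t)\ge\expe^*\big[u_t(0);\ \#(\Pi\cap B(0,b))=1\big]\ge cb^{2d}\,\prob^*(E).$$
Hence $q(t)\le Cb^{-2d}p(t)+Cb^d$, and we take $b^d=p(t)^{1/3}$.
\end{pfof}

Let $\pi(s)$ be the probability that a given ball of radius $s/2$ contains an $s$-hungry center of $\Pi$. This event is increasing, and it forces $T<s$ throughout the ball.

\begin{lemma}\label{shield}
For all $s>0$ we have $\pi(s)\ge c\,(s/h(s))^d$.
\end{lemma}

\begin{pf}
If $s<T(0)\le h(s)$, then there is an $s$-hungry center within distance $h(s)$ of $0$. The latter event is increasing, and has probability at most $C(h(s)/s)^d\pi(s)$ by a covering argument. Since $\{T(0)>s\}$ is decreasing, the Harris--FKG inequality gives $p(s)/2\le p(s)\cdot C(h(s)/s)^d\pi(s)$.
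\end{pf}

\begin{pfof}{Proposition \ref{weighted}}
For each $s=2^j\in[1/4,\sigma)$, cut the shell $\{s<|x|\le\min(2s,\sigma)\}$ into at most $C$ pieces, each contained in a ball of radius $s/2$. There are at most $C\log t$ pieces in all. For a piece $A$ let $v_A=\leb(\psi^{-1}(0)\cap A)$, computed for $\Pi^*$. Since $\leb B(0,1/4)\le1/2$,
\begin{equation}\label{half}
\tfrac12\le u_\sigma(0)+\sum_Av_A.
\end{equation}

Fix a piece $A$ of scale $s$, and put
$$f=\big(u_\sigma(0)+v_A\big)\mathbf 1_{R^*>\sigma}
=\Big(1-\leb\big[\psi^{-1}(0)\cap B(0,\sigma)\setminus A\big]\Big)\mathbf 1_{R^*>\sigma}.$$
By (\ref{shrink}), $f$ is increasing. Let $H$ be the event that the ball containing $A$ holds an $s$-hungry center of $\Pi$. On $H$ we have $T<s$ on $A$, for $\Pi$ and hence for $\Pi^*$, so $v_A=0$. By the Harris--FKG inequality,
$$\pi(s)\,\expe^*[Fv_A;R^*>\sigma]\le\prob(H)\,\expe^*[Ff]\le\expe^*[Ff;H]\le\expe^*[Fu_\sigma(0)].$$
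Now multiply (\ref{half}) by $F\mathbf 1_{R^*>\sigma}$, take expectations, and apply Lemma \ref{shield}.
\end{pfof}

\section{Persistence Bounds}

The two lemmas of this section rest on one observation. The hunger in a ball is increasing, while the volume of sites that could satisfy it is decreasing. So an unusually large hunger tends to last for a long time. Write
$$V(t)=t^dp(t).$$

\begin{lemma}[no sudden drops]\label{drop}
For every $\eps>0$ there is a $C$ such that $V(s)\le C(r/s)^\eps V(r)$ whenever $1\le s\le r$.
\end{lemma}

\begin{pf}
Fix $r$. It is enough to show that $p(r)\ge cp(s)$ when $s$ maximizes $s^\eps V(s)$ over $[1,r]$. For this $s$ we have
\begin{equation}\label{maxs}
p(v)\le p(s)(s/v)^{d+\eps}\qquad(s\le v\le r).
\end{equation}
We may assume that $p(r)<p(s)/2$. Then $h(s)\le2s$, trivially if $r\le2s$ and by (\ref{maxs}) otherwise. So $\pi(s)\ge c$ by Lemma \ref{shield}.

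Fix $k$ so large that $d(k+1)^{d-1}/\eps\le k^d/2$. Cover $B(0,(k+1)s)$ by at most $Ck^d$ balls of radius $s/2$, and let $H$ be the event that each contains an $s$-hungry center. By the Harris--FKG inequality, $\prob(H)\ge c(d,\eps)>0$. Let $Y_v$ be the total hunger in $B(0,ks)$ at time $v$. On $H$ we have $T<s$ on $B(0,(k+1)s)$, and so
$$Y_s-Y_r\le W:=\leb\{x:(k+1)s\le|x|\le ks+r,\ T(x)>|x|-ks\}.$$
By (\ref{maxs}),
$$\expe W=d\omega_d\int_s^rp(v)(ks+v)^{d-1}dv\le\frac{d\omega_d(k+1)^{d-1}}{\eps}\,s^dp(s)\le\tfrac12\expe Y_s.$$
Since $Y_s-W$ is increasing, $\expe Y_r\ge\expe[Y_s-W;H]\ge\frac12\prob(H)\,\expe Y_s$. By (\ref{mt}) this says that $p(r)\ge\frac12\prob(H)p(s)$.
\end{pf}

\begin{lemma}[moments of $N_t$]\label{moments}
Let $0<\beta<d/2$. There is a $C$ such that, for large $t$,
$$\expe N_t\le C\Lambda(t)V(t),\qquad \|N_t\|_2\le C\Lambda(t)\sup_{r\ge t}\,(t/r)^\beta V(r).$$
\end{lemma}

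\begin{pf}
The first bound is Theorem \ref{compare}(i), because $\expe N_t=\omega_dt^dq(t)$.

Denote the supremum by $S$, and assume that it is finite. Now let $Y_v$ be the total hunger in $B(0,t)$ at time $v$. For $r\ge t$,
$$Y_\sigma-Y_r\le W_r:=\leb\{x\in B(0,2r):T(x)>\max(\sigma,|x|-t)\}.$$
Treating $|x|\le2t$ and $|x|>2t$ separately, we find that
$$\expe W_r\le CV(t)+C\int_t^rV(v)\frac{dv}v\le C_1S(r/t)^\beta.$$
Put $y=2C_1S(r/t)^\beta$. As $W_r$ is decreasing and $Y_\sigma$ is increasing,
$$y\,\prob(Y_\sigma>y)\le\expe Y_r+\expe[W_r;Y_\sigma>y]\le\omega_d(t/r)^dV(r)+\frac y2\,\prob(Y_\sigma>y).$$
Since $V(r)\le S(r/t)^\beta$, we obtain $\prob(Y_\sigma>y)\le C(t/r)^d\le C(S/y)^{d/\beta}$. This holds for all $y\ge2C_1S$, and $d/\beta>2$, so $\|Y_\sigma\|_2\le CS$.

Let $N\ge N_t$ be the number of $\sigma$-hungry centers in $B(0,t)$. It is increasing and square-integrable. Apply the Mecke formula, then Proposition \ref{weighted} translated to each $z\in B(0,t)$, and then the Mecke formula again. This gives
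$$\expe N^2=\expe\sum_{\xi\in\Pi\cap B(0,t)}N\mathbf 1_{R(\xi)>\sigma}\le C\Lambda(t)\,\expe[NY_\sigma].$$
The Cauchy--Schwarz inequality completes the proof.
\end{pf}

\section{Critical Lower Bounds}

In this section we deduce Theorems \ref{main} and \ref{exponent} from Theorem \ref{ties}, which is proved in the final section. From the definition of $\Phi$ and the inequality $\min(1,z)\le\sqrt z$ we have
\begin{align}
\Phi(t,L)&\le tL^{d/2-1}p(t),\label{b0}\\
\Phi(t,L)&\le\min\big\{t^{3/2}p(t)\,\expe N_t,\ t^2L^{-1/2}p(t)\,\expe N_t^2\big\}&&(d=3),\label{b3}\\
\Phi(t,L)&\le\min\big\{t^2p(t)\,\expe N_t^2,\ t^3L^{-1}\,\expe N_t^2\big\}&&(d=4).\label{b4}
\end{align}

\begin{pfof}{Theorem \ref{main}(i)}
Suppose that $\expe^*(R^*)^\nu<\infty$ with $\nu>9/4$. Then $p(t)\le q(t)\le Ct^{-\nu}$ and $\expe N_t\le Ct^{3-\nu}$. By (\ref{b3}), $\Phi(t,L)\le Ct^{9/2-2\nu}$. For $t\ge L^{1/30}$ this is bounded by a negative power of $L$, contradicting Theorem \ref{ties}.
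\end{pfof}

\begin{pfof}{Theorem \ref{exponent}}
The hypothesis gives $h(s)=s^{1+o(1)}$, so $\Lambda(t)=t^{o(1)}$. Theorem \ref{compare}(i) and $p\le q$ give the claim about $q$. If $a>d/2$, then Lemma \ref{moments} with $\beta>d-a$ gives $\|N_t\|_2\le t^{d-a+o(1)}$. So $\Phi(t,L)$ is at most $t^{9/2-2a+o(1)}$ for $d=3$, and at most $t^{10-3a+o(1)}$ for $d=4$. By Theorem \ref{ties}, these exponents cannot be negative.
\end{pfof}

Without regularity, $\Lambda$ might grow like a power, because $p$ might be nearly constant over long intervals. But by Lemma \ref{drop}, $V$ must be small at all scales before such an interval. We choose $L$ to take advantage of this.

\begin{pfof}{Theorem \ref{main}(ii),(iii)}
Put $(a,\ell)=(2.253,\,2.505)$ if $d=3$, and $(a,\ell)=(3.5,\,2.4)$ if $d=4$. Let $D=d-a$. Suppose that $\expe X^a<\infty$, so that $V(t)\le Ct^D$. Define
$$\gamma=\limsup_{s\to\infty}\frac{d\log(h(s)/s)}{\log h(s)}.$$
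Then $\Lambda(t)\le t^{\gamma+o(1)}$. We have $(h(s)/s)^d=2V(h(s))/V(s)$, and $V(s)\ge s^{-o(1)}$ by Lemma \ref{drop}. Hence $0\le\gamma\le D$.

Let $s\to\infty$ along a sequence attaining the limit superior, and write $h=h(s)$. Then $s=h^{1-\gamma/d+o(1)}$ and $V(s)\le h^{D-\gamma+o(1)}$. By Lemma \ref{drop} and the identity $p(s)=2p(h)$ respectively,
\begin{align}
V(r)&\le\min\big(Cr^D,\ h^{D-\gamma+o(1)}\big)&&(1\le r\le s),\label{before}\\
p(r)&\le C\max(r,h)^{-a}&&(r\ge s).\label{after}
\end{align}
Take $L=h^\ell$, and let $t$ be given by Theorem \ref{ties}, so that $\Phi(t,L)\ge h^{-o(1)}$. We will contradict this by bounding $\Phi(t,L)$ by a negative power of $h$.

If $t\ge s$, then (\ref{b0}) and (\ref{after}) give $\Phi(t,L)\le Ch^{1-a+\ell(d/2-1)}$, and this exponent is negative in both dimensions. So, passing to a subsequence, we may assume that $t<s$ and $t=h^{x+o(1)}$, where $0<x\le1-\gamma/d$. Put
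$$g=\min(Dx,\,D-\gamma),\qquad g'=D-\tfrac d2(1-x).$$
Let $D<\beta<d/2$. For $t\le r\le s$, (\ref{before}) gives $(t/r)^\beta V(r)\le h^{g+o(1)}$. For $r\ge s$, (\ref{after}) gives $(t/r)^\beta V(r)\le Ch^D(t/h)^\beta$. Since $\beta$ may be arbitrarily close to $d/2$, Lemma \ref{moments} and (\ref{before}) yield
$$p(t)\le h^{g-dx+o(1)},\quad\expe N_t\le h^{g+\gamma x+o(1)},\quad\|N_t\|_2\le h^{\max(g,g')+\gamma x+o(1)}.$$

\noindent{\bf Case I:} $g'\le g$. From $\gamma\le D-g$ and $g\le Dx$ we get $g+\gamma x\le Dx(2-x)$. For $d=3$, the second bound in (\ref{b3}) therefore has exponent at most
$$(5D-1)x-2Dx^2-\frac\ell2\le\frac{(5D-1)^2}{8D}-\frac\ell2<1.2518-1.2525<0,$$
as $D=0.747$. For $d=4$ we have $D=1/2$, and the two bounds in (\ref{b4}) have exponents at most $x/2-x^2$ and $5x-x^2-2.4$. The first is negative for $x>1/2$, and the second is negative for $x\le1/2$.

\medskip\noindent{\bf Case II:} $g'>g$. Since $g'\le Dx$, we must have $g=D-\gamma$ and $x>1-2\gamma/d$. For $d=3$, the first bound in (\ref{b3}) has exponent at most
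$$2(D-\gamma)-(\tfrac32-\gamma)x\le2D-\tfrac32-\tfrac23\gamma^2<0.$$
For $d=4$, using $x\le1-\gamma/4$, the first bound in (\ref{b4}) has exponent at most
$$3D-\gamma-4+(2+2\gamma)x\le-\tfrac12+\tfrac12\gamma(1-\gamma)<0.$$
Both cases are contradictory.
\end{pfof}

\section{Proof of the Near-Tie Inequality}

Let $L\geq 1$ and $\delta=L^{-d/2}$. Let $\Pi_1$ be a Poisson process of intensity $\delta$ on $B(0,L)$, independent of $\Pi$. Put $\Pi'=\Pi\cup\Pi_1$ and $m=\#\Pi_1$, so that $\expe m=\omega_dL^{d/2}$. Primes now refer to $\Pi'$.

\begin{lemma}[change of measure]\label{tilt}
The law of $\Pi'$ is absolutely continuous with respect to that of $\Pi$. For each $\eps>0$ there is a $C=C(d,\eps)$ such that, for all $G\ge0$,
$$\expe G(\Pi')\le L^\eps\,\expe G(\Pi)+CL^{-4d}\|G(\Pi)\|_2.$$
\end{lemma}

\begin{pf}
The density is $Z=(1+\delta)^{\#(\Pi\cap B(0,L))}e^{-\delta\omega_dL^d}$. For each positive integer $k$, the moment $\expe Z^k=\exp\big(\omega_dL^d[(1+\delta)^k-1-k\delta]\big)$ is bounded in $L$. Now use $Z\le L^\eps+L^{-k\eps}Z^{k+1}$ with $k\eps\ge4d$, and the Cauchy--Schwarz inequality.
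\end{pf}

In particular, Lemma \ref{conserve} applies to $\Pi\subseteq\Pi'$ almost surely.

\begin{pfof}{Theorem \ref{ties}}
Suppose to the contrary that there are $\eta>0$ and arbitrarily large $L$ such that
\begin{equation}\label{contra}
\Phi(t,L)\le L^{-\eta}\qquad\text{for all }t\in[L^{1/30},L].
\end{equation}
Let $L\to\infty$ through such values. Fix $\eps>0$ with $\eps<\min(\eta/4,1/10)$ and $a\eps<a-d/2$.

\paragraph{Step 1: the balance of mass.}
Let $\phi:\rd\to[0,1]$ be $(1/L)$-Lipschitz, equal to $1$ on $B(0,L)$, and zero outside $B(0,2L)$. By the definition of hunger,
$$\sum_{\xi\in\Pi}\phi(\xi)\big(1-u_L(\xi)\big)=\int_{\{T\le L\}}\phi(\psi(x))\,dx.$$
Subtract this from the same identity for $\Pi'$. Both integrands vanish outside $B(0,3L)$, and $T'\le T$. Let $M$ be the set of moving sites in $B(0,3L)$ with $T\le L$, and let $w(x)=|\psi(x)-\psi'(x)|$. We obtain
\begin{equation}\label{balance}
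m\le\sum_{\xi\in\Pi'\cap B(0,2L)}u'_L(\xi)+\leb\{x\in B(0,3L):T(x)>L\}+\frac1L\int_Mw(x)\,dx.
\end{equation}
By (\ref{mt}) and Lemma \ref{tilt}, the first two terms on the right have expectation $O(L^{d-a+\eps})=o(L^{d/2})$. It remains to show that the last term also has expectation $o(L^{d/2})$, since this contradicts $\expe m=\omega_dL^{d/2}$.

Let $\tau$ run through $L,L/2,L/4,\dots,\tau_0$, where $L^{1/20}/2<\tau_0\le L^{1/20}$. Split $M$ into the $O(\log L)$ sets
$$M_{\tau_0}=M\cap\{T\le\tau_0\},\qquad M_\tau=M\cap\{\tau/2<T\le\tau\}\quad(\tau>\tau_0).$$
On $M_\tau$ we have $w\le2\tau$. Put $K=K_\tau=L^{1-\eps}/\tau$. If $K<8$, then the expected contribution of $M_\tau$ to (\ref{balance}) is at most $CL^dp(\tau/2)\le CL^{d-a+a\eps}$, and the sum of these contributions is $o(L^{d/2})$. From now on assume that $K\ge8$.

\paragraph{Step 2: slow sites.}
For $x\in M_\tau$ define the delay
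$$\theta(x)=\min\big(R(\psi(x)),2\tau\big)-T'(x).$$
Integrating Lemma \ref{conserve} over $s\in[0,2\tau]$ gives $\int_{M_\tau}\theta\le2\tau m$. Call $x$ {\bf slow} if $\theta(x)\ge w(x)/K$, and {\bf fast} otherwise. The slow sites of $M_\tau$ contribute at most $2K\tau m/L=2L^{-\eps}m$ to (\ref{balance}). Summed over $\tau$, this has expectation $o(L^{d/2})$.

Let $F_\tau$ be the set of fast sites in $M_\tau$. It contributes at most $(2\tau/L)\leb F_\tau$.

\paragraph{Step 3: the geometry of fast sites.}
Ignoring a null set, let $x\in F_\tau$, $\xi=\psi(x)$ and $\zeta=\psi'(x)$. The delay is the sum of the nonnegative numbers $\min(R(\xi),2\tau)-T(x)$ and $T(x)-T'(x)$. So each of them is less than $w(x)/K\le2\tau/K\le\tau/4$. This has three consequences.
\begin{itemize}
\item[(a)] We have $R(\xi)<2\tau$ and $R(\xi)-2\tau/K<|x-\xi|<R(\xi)$.
\item[(b)] The distance from $x$ to the bisecting hyperplane of $\xi$ and $\zeta$, which equals $(T(x)^2-T'(x)^2)/(2w(x))$, is less than $\tau/K$.
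\item[(c)] If $\tau>\tau_0$, then $R'(\zeta)>T'(x)>\tau/4$ and $R'(\xi)\ge R(\xi)>\tau/2$. So both centers are $(\tau/4)$-hungry for $\Pi'$.
\end{itemize}
A hyperplane at distance $b$ from $\xi$ meets $B(\xi,r)$ in $(d-1)$-volume $\omega_{d-1}(r^2-b^2)_+^{(d-1)/2}$. Since $d\ge3$, this is a $C\tau^{d-2}$-Lipschitz function of $r\in[0,2\tau]$. So, for a given pair $(\xi,\zeta)$, the sites satisfying (a) and (b) have volume at most
\begin{equation}\label{tube}
C\tau^d/K^2.
\end{equation}
The pairs that can occur lie in $\Pi'\cap B(0,4L)$ and satisfy $|\xi-\zeta|\le2\tau$.

For $\tau=\tau_0$, the expected number of such pairs is at most $CL^d\tau_0^d$. The expected contribution of $F_{\tau_0}$ is therefore at most $C\tau_0^{2d+3}L^{d-3+2\eps}$. Since $d\le4$, this is at most $CL^{d/2}\cdot L^{11/20-1+2\eps}=o(L^{d/2})$.

For $\tau>\tau_0$ put $t=\tau/4$, so that $t\in[L^{1/30},L]$. By (c) we need count only pairs of $t$-hungry centers. For $\Pi$, the number of $t$-hungry centers in a ball of radius $3\tau$ is at most a sum of $C$ variables distributed as $N_t$. Covering $B(0,4L)$ by balls of radius $\tau$, we see that the expected number of such pairs for $\Pi$ is at most $C(L/\tau)^d\,\expe N_t^2$. This number has $L^2$-norm $O(L^{2d})$, so Lemma \ref{tilt} and (\ref{tube}) give
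\begin{equation}\label{first}
\expe\leb F_\tau\le CL^{d+3\eps}(t/L)^2\,\expe N_t^2+O(1).
\end{equation}

\paragraph{Step 4: a correlation bound for fast sites.}
Still with $\tau>\tau_0$, let $G_x$ be the set of configurations having two $t$-hungry centers within distance $\tau$ of $x$ whose bisector passes within $\tau/K$ of $x$. By (b) and (c), a.e.\ $x\in F_\tau$ satisfies
$$T(x)>t\qquad\text{and}\qquad\Pi'\in G_x.$$
Regard $(\Pi,\Pi_1)$ as a single Poisson process on a disjoint union of two spaces. By Lemma \ref{mono} the first event is decreasing and the second is increasing. By the Harris--FKG inequality, Lemma \ref{tilt} and stationarity, their intersection has probability at most
$$p(t)\,\prob(\Pi'\in G_x)\le L^\eps p(t)\,\prob(\Pi\in G_0)+CL^{-4d}.$$

Let $N$ be the number of $t$-hungry centers of $\Pi$ in $B(0,2\tau)$. The sites $y\in B(0,\tau)$ with $\Pi\in G_y$ are covered by $N^2$ slabs of width $2\tau/K$. Averaging over $y\in B(0,\tau)$ gives
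$$\prob(\Pi\in G_0)\le C\,\expe\min(1,N^2/K)\le CL^\eps\,\expe\min(1,N_t^2t/L),$$
where again we bounded $N$ by a sum of $C$ variables distributed as $N_t$. Integrating over $x\in B(0,3L)$, we get
\begin{equation}\label{second}
\expe\leb F_\tau\le CL^{d+2\eps}p(t)\,\expe\min(1,N_t^2t/L)+O(1).
\end{equation}

Finally, (\ref{first}), (\ref{second}) and (\ref{contra}) show that
$$\frac{2\tau}L\,\expe\leb F_\tau\le CL^{d/2+3\eps}\Phi(t,L)+O(1)\le CL^{d/2-\eta/4}+O(1).$$
The sum over $\tau$ is $o(L^{d/2})$, which is the required contradiction.
\end{pfof}

\section*{Open Problems}

\begin{enumerate}
\item {\bf The sharp exponent.} Is $\expe X^\nu=\infty$ for all $\nu>d/2$ when $d\ge3$? The main loss in our argument is in Step 4, which counts every pair of hungry centers, although most pairs should never compete for a site.

\item {\bf Higher dimensions.} Prove an analogue of Theorem \ref{main} for $d\ge5$. This seems to require a bound on several consecutive near-ties along a chain, whereas we treat them one at a time.

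\item {\bf Regularity.} Is $\Lambda(t)=t^{o(1)}$? If so, the argument for Theorem \ref{exponent} gives $\expe X^\nu=\infty$ for $\nu>9/4$ when $d=3$, and for $\nu>10/3$ when $d=4$.
\end{enumerate}

\end{document}
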